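\documentclass[a4paper,fleqn]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Homoclinic Threshold of a Pendulum with Rapidly Oscillating Support and Finite Torque}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homoclinic transition of a damped pendulum with a vertically vibrating pivot is determined at high frequency $\Omega$ for every nonzero constant torque below the overturning value. The potential is not truncated and the pivot acceleration need not be small. The critical damping oscillates with $\Omega$, and at infinitely many frequencies it drops from order $\Omega^2e^{-b\Omega}$ to order $\Omega^5e^{-2b\Omega}$, where $b$ is given by a quadrature. We prove one asymptotic formula which covers both regimes.
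\end{abstract}

\section{Introduction}

A pendulum with a shaken pivot is a standard test case for analytical criteria of chaos \cite{Melnikov,GH}. A constant torque tilts its potential, as a bias current does in a Josephson junction, and the separatrix is then no longer known in closed form. With time $\tau$ measured in units of the inverse natural frequency, the equation of motion reads
\begin{equation}\label{eq:phi}
\ddot\phi+\alpha\dot\phi+(1+\mu\cos\Omega\tau)\sin\phi=t_0,\qquad \mu=\gamma\Omega^2 .
\end{equation}
Here $\alpha$ is the damping and $t_0\in(0,1)$ is the torque. The pivot amplitude in units of the pendulum length is $\gamma$, so $\mu$ is the peak pivot acceleration in units of gravity.

Borowiec, Litak and Troger \cite{BLT} estimated the critical amplitude $\gamma_c$ for Eq.~\ref{eq:phi} in two ways. They first treated $t_0$ as a perturbation, and then kept $t_0$ in the potential but replaced the sine by a cubic. The two estimates drift apart as $\Omega$ grows. In related problems the Melnikov integral has been evaluated numerically \cite{Yagasaki}, or in closed form for quadratic damping \cite{BCPS}. The use of complex-time singularities in the tilted potential to find a first-order response at high frequency goes back to work on tunnelling \cite{IM}.

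For large $\Omega$ the Melnikov integral is exponentially small, and first-order theory no longer controls its own remainder. Without torque this difficulty has been overcome \cite{DS,Treschev}. The general theorem of \cite{BFGS} treats polynomial and trigonometric polynomial potentials with one dominant pair of singularities, and \cite{BSM} treats forcings without a first harmonic. The tilted potential is not covered by these results, and it turns out to have two dominant pairs. The closest work is that of Baldom\'a, Guardia and Pelinovsky \cite{BGP}. For an autonomous fourth-order equation with four singularities they prove that the splitting oscillates and vanishes along a sequence of parameters. We borrow their idea of an auxiliary solution placed between the singularities. We also use the complex parametrisations and inner equations of Lazutkin and Gelfreich \cite{Lazutkin,Gelfreich}.

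The aim of this note is the true homoclinic threshold of Eq.~\ref{eq:phi} for fixed $t_0$, bounded $\mu$ and all large $\Omega$ (Theorem~\ref{thm}). This includes the frequencies at which the whole leading exponential cancels. There the splitting does not vanish, and we find the exponentially smaller term which takes over.

\section{Melnikov's analysis}

Put $y=\pi-\phi$, $\delta=\arcsin t_0$ and $\lambda=\sqrt{\cos\delta}$. Eq.~\ref{eq:phi} becomes
\begin{equation}\label{eq:y}
\ddot y+\alpha\dot y=(1+\mu\cos\psi)\sin y-t_0,\qquad\dot\psi=\Omega .
\end{equation}
For $\alpha=\mu=0$ the saddle $y=\delta$ has an even homoclinic solution $y_0(\tau)$, with
\[
\dot y_0^2=2U(y_0),\qquad U(y)=\cos\delta-\cos y-t_0(y-\delta).
\]
The turning point $y_*=y_0(0)$ is the only zero of $U$ in $(\delta,2\pi+\delta]$, and $\ddot y_0(0)=U'(y_*)<0$. Let
\[
Z(q)=-U(2\pi+\delta+iq)=2\pi t_0+(\cosh q-1)\cos\delta-it_0(\sinh q-q).
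\]
The torque enters our results through four real constants $a,b,K,S$. With principal branches they are
\begin{gather}
\tau_*=-a+ib=i\int_{y_*}^{2\pi+\delta}\frac{dy}{\sqrt{-2U(y)}}-\int_0^\infty\frac{dq}{\sqrt{2Z(q)}},\label{eq:ab}\\
K=\Re\int_0^\infty\frac{dq}{(2Z(q))^{3/2}},\qquad
S=\int_{-\infty}^\infty\dot y_0^2\,d\tau=2\int_\delta^{y_*}\sqrt{2U}\,dy .\label{eq:KS}
\end{gather}

\begin{lemma}\label{lem:sing}
We have $a>0$ and $\pi/(2\lambda)<b<\pi/\lambda$. The only singularities of $y_0$ in the strip $|\Im\tau|\le b$ are the four points $\pm a\pm ib$. Near $\tau_*$, $y_0$ continues to the sector $|\arg(i(\tau-\tau_*))|<3\pi/4$, where
\begin{equation}\label{eq:local}
e^{-iy_0}=\frac{4+O(|\tau-\tau_*|)}{(\tau-\tau_*)^2},\qquad
\dot y_0=\frac{-2i+O(|\tau-\tau_*|)}{\tau-\tau_*}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=\{0<\Re y<2\pi+\delta,\ \Im y>0\}$. We follow $\arg U$ counterclockwise around $\Pi$, cut off at a large height and indented above the zeros $\delta$ and $y_*$. It is $0$ on $(\delta,y_*)$ and $-\pi$ on $(y_*,2\pi+\delta]$. On the right side it is $-\pi+\arg Z$, with $-\pi/2<\arg Z<0$. On the top, $U\sim\frac12e^{i(\pi-y)}$, so it is $\pi-\Re y+o(1)$. On the left side $\Im U(iq)=-t_0q<0$, so it lies in $(\pi,2\pi)$. It is therefore $2\pi$ on $[0,\delta)$, and it returns to $0$ above the double zero $\delta$. Hence $U$ has no zeros in $\Pi$.

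The function $T(y)=\int_{y_*}^y(2U)^{-1/2}dy$ is thus holomorphic in $\Pi$. It continues the inverse of $y_0|_{\tau<0}$, and $T(i\infty)=\tau_*$ by Eq.~\ref{eq:ab}. Near $\delta$, $T-\lambda^{-1}\ln(y-\delta)$ is real analytic. On the line $\Re y=\delta$ we have $0<\arg U<\pi$, so $\Im T$ increases along it from $\pi/(2\lambda)$ to $b$. The values of $\arg U$ found above give the image of the boundary:
\begin{itemize}
\item $(\delta,y_*]$ goes to $(-\infty,0]$, and $[y_*,2\pi+\delta]$ to a segment of the positive imaginary axis.
\item Going up the right side, $\Re T$ and $\Im T$ strictly decrease. In particular $a>0$.
\item $[0,\delta)$ goes to a leftward half-line on $\Im\tau=\pi/\lambda$.
\item Going up the left side, $\Re T$ strictly increases and $\Im T$ strictly decreases. In particular $b<\pi/\lambda$.
\end{itemize}
So $T$ is injective on the boundary. Remove a small half-disc about $\delta$, apply the argument principle, and let the half-disc shrink. This shows that $T$ maps $\Pi$ conformally onto a region $\{\Re\tau<0,\ 0<\Im\tau<h(\Re\tau)\}$, where $h$ is continuous, $h(-a)=b$, and $h>b$ elsewhere. Its inverse is $y_0$, and reflection in the two axes continues $y_0$ to the other quadrants.

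For $|\Re y-\pi|<2\pi$ and large $\Im y$, integration from $i\infty$ gives $T-\tau_*=-2e^{iy/2}(1+O(|y|e^{-\Im y}))$. Hence $-2i\ln((\tau_*-T)/2)$ is close to the identity there. Inverting it gives the sector and Eq.~\ref{eq:local}.
\end{proof}

The form of $T$ near $\delta$ also shows that $y_0$ is a convergent power series in $e^{\lambda\tau}$ on a left half-plane.

We shall need three solutions of the variational equation $\ddot\xi=\xi\cos y_0$. They are $\xi_1=\dot y_0$, the real even solution $\xi_2$ with $\xi_1\dot\xi_2-\dot\xi_1\xi_2=1$, and
\begin{equation}\label{eq:xi}
\xi_*=\xi_1\int_{\tau_*}^\tau\xi_1^{-2}d\tau'=\xi_2+J\xi_1 .
\end{equation}
This defines the constant $J$. By Eq.~\ref{eq:local}, $\xi_*=O(|\tau-\tau_*|^2)$ near $\tau_*$.

\begin{lemma}\label{lem:K}
For every $t_0\in(0,1)$ we have $-\Re J=K>0$.
\end{lemma}

\begin{proof}
As a function of $y\in\Pi$, $\xi_2/\xi_1$ is a primitive of $(2U)^{-3/2}$, and it equals $-J$ at $i\infty$. It is real and odd in $\tau$, so it is imaginary at $y=2\pi+\delta$, where $\tau$ is imaginary. Integration along the right side of $\Pi$ gives $-\Re J=K$.

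Put $g=\sinh q-q$, so that $g\le\cosh q-1=g'$. Then $|\arg Z|<\delta$, and for $\delta\le\pi/3$ the integrand of $K$ has positive real part.

For $\delta>\pi/3$ consider $\hat Z=Z/t_0=2\pi+g'\cot\delta-ig$, where $\cot\delta<0.58$. Since $7<g(3)<2\pi\sqrt3$, we have $\Re\hat Z^{-3/2}>0$ on $[0,3]$. On $[0,1]$ we have $|\hat Z|<6.7$ and $|\arg\hat Z|<0.03$, so $\Re\hat Z^{-3/2}>0.05$. For $q\ge3$ we have $|\hat Z|\ge g\ge7e^{q-3}$. The tail is therefore at most $\frac23\,7^{-3/2}<0.04$ in modulus, and $K>0$.
\end{proof}

At fixed $\Omega$ and small $\alpha,\mu$, the Melnikov function along the exact loop is $\mu A(\Omega)\sin\psi-\alpha S$. The amplitude $A$ and the first-order threshold are
\begin{equation}\label{eq:mel}
A(\Omega)=\Omega\int_{-\infty}^\infty(\cos\delta-\cos y_0)e^{i\Omega\tau}d\tau,\qquad
\gamma_{\rm M}=\frac{\alpha S}{\Omega^2|A(\Omega)|}.
\end{equation}

\begin{proposition}\label{prop}
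For fixed $t_0\in(0,1)$ and $\Omega\to\infty$,
\begin{equation}\label{eq:A}
A(\Omega)=8\pi\Omega^2e^{-b\Omega}\left(\cos a\Omega+O(\Omega^{-1})\right).
\end{equation}
In particular $A$ has infinitely many zeros. For $t_0\to0$, uniformly on bounded intervals of $\Omega$,
\begin{equation}\label{eq:small}
a=\frac12\ln\frac{16}{\pi t_0}+o(1),\qquad A(\Omega)=\frac{4\pi\Omega^2\cos a\Omega}{\sinh(\pi\Omega/2)}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sing} the path in Eq.~\ref{eq:mel} can be raised to a fixed height above $b$, except for two V-shaped dips passing at distance $1/\Omega$ below $\tau_\pm=\pm a+ib$. There $\cos y_0=2(\tau-\tau_\pm)^{-2}+O(|\tau-\tau_\pm|^{-1})$. The double poles contribute $4\pi\Omega^2e^{i\Omega\tau_\pm}$, and the rest is $O(\Omega e^{-b\Omega})$.

For $t_0\to0$ we have $2Z=(4\pi t_0+4\sinh^2(q/2))(1+O(t_0))$ uniformly in $q$. Up to a factor $1+O(t_0)$, $a$ is therefore the complete elliptic integral of the first kind with complementary modulus $\sqrt{\pi t_0}$. This gives the first formula. For fixed $y\in(0,2\pi)$, integration along a vertical line shows that $T(y)-\tau_*\to\ln\tan(y/4)-i\pi/2$. Hence $T(y)+a\to\ln\tan(y/4)$. Dominated convergence in $A=-2\int_\delta^{y_*}\sin y\,\sin(\Omega T(y))\,dy$ now gives $A=4\Omega\cos a\Omega\int_{-\infty}^\infty\cosh^{-2}\tau\,\cos\Omega\tau\,d\tau+o(1)$, which is the second formula.
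\end{proof}

\section{Analysis beyond the first order}

We now let $\Omega$ be large and $\mu$ merely bounded. With $p=\dot y-\mu\Omega^{-1}\sin\psi\sin y$, Eq.~\ref{eq:y} reads
\begin{equation}\label{eq:p}
\dot y=p+\mu\Omega^{-1}\sin\psi\sin y,\qquad
\dot p=\sin y-t_0-(\alpha+\mu\Omega^{-1}\sin\psi\cos y)\,\dot y .
\end{equation}
This differs from the autonomous system by $O(\Omega^{-1})$, together with all derivatives in $(y,p,\alpha)$, on compact sets. We apply the stable manifold theorem for bounded time-dependent perturbations (see e.g.\ \cite{Palmer}), which involves no derivatives in time. For small $\alpha$ the saddle continues to a hyperbolic periodic orbit $\Gamma$. At each fixed $\psi$, compact pieces of its invariant curves and their derivatives, including those in $\alpha$, are $O(\Omega^{-1})$-close to the autonomous ones.

\begin{theorem}\label{thm}
There is an even entire function $f$, real on the real axis, independent of $t_0$ and with $f(0)=1$, for which the following holds. Fix $t_0\in(0,1)$ and $M>0$. There are $\alpha_0,\Omega_0>0$ and, for $\Omega\ge\Omega_0$ and $0<\mu\le M$, a number $\alpha_c\in[0,\alpha_0)$ with these properties.

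(i) For $0\le\alpha\le\alpha_0$, $\Gamma$ has a homoclinic orbit (with $y$ taken modulo $2\pi$) if and only if $\alpha\le\alpha_c$. For $0\le\alpha<\alpha_c$ the period map has a compact invariant set with positive topological entropy.

(ii) As $\Omega\to\infty$, uniformly on any subset of $(0,M]$ on which $f(\mu)$ is bounded away from zero,
\begin{equation}\label{eq:main}
\alpha_c=\frac{1+O(\Omega^{-1})}{S}\,\max_\psi\left[2\epsilon\cos\chi\,\sin\psi+K\Omega\epsilon^2\sin2\psi\right],
\end{equation}
where $\epsilon=4\pi\mu|f(\mu)|\Omega^2e^{-b\Omega}(1+o(1))$ and $\chi=a\Omega+o(1)$.

(iii) Let $f(\mu)\ne0$. If $\Omega\to\infty$ with $\cos a\Omega$ bounded away from zero, then
\begin{equation}\label{eq:off}
\alpha_c\sim\frac{8\pi}{S}\,\mu|f(\mu)|\,\Omega^2e^{-b\Omega}|\cos a\Omega| .
\end{equation}
There are frequencies $\Omega_n(\mu)=(n+\frac12)\pi/a+o(1)$ along which
\begin{equation}\label{eq:on}
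\alpha_c\sim\frac{16\pi^2K}{S}\,\mu^2f(\mu)^2\,\Omega^5e^{-2b\Omega}.
\end{equation}
The right side of Eq.~\ref{eq:on}, multiplied by $1-o(1)$, is a lower bound for $\alpha_c$ at all large $\Omega$.
\end{theorem}

The condition $f(\mu)\neq0$ excludes at most finitely many values in $(0,M]$, and no small ones. The proof has five steps. In the first four, $\alpha=0$. In the first three, $\mu$ is complex with $|\mu|<2M$.

\subsection*{Step 1. Two solutions in complex time}

Let $\cL=\partial_\tau+\Omega\partial_\psi$. If $Y=y_0(\tau)+z(\tau,\psi)$ is $2\pi$-periodic in $\psi$ and
\begin{equation}\label{eq:pde}
\cL^2z=N(z):=(1+\mu\cos\psi)\sin(y_0+z)-\sin y_0,
\end{equation}
then $\tau\mapsto Y(\tau,\psi+\Omega\tau)$ solves Eq.~\ref{eq:y}. We write $z=\sum z_k(\tau)e^{ik\psi}$ and $\langle z\rangle=z_0$.

Take $\beta>0$ small and then $\kappa$ large. For $n\pi\le a\Omega<(n+1)\pi$ put $d=\kappa a/(n\pi)$, so that $\kappa\le\Omega d\le2\kappa$ and $\Omega d\to\kappa$. Define the convex domains
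\begin{align*}
D^u&=\{\Re\tau<1,\ |\Im\tau|<b-d-\beta(\Re\tau+a)\},\\
D^m&=\{|\Re\tau|<a+1,\ |\Im\tau|<b-d-\beta(|\Re\tau|-a)\}.
\end{align*}
For small $\beta$, $y_0$ is holomorphic in both. This follows from the sectors of Lemma~\ref{lem:sing} near the singular points, from the series in $e^{\lambda\tau}$ far to the left, and from compactness elsewhere. Constants may depend on $t_0,M,\beta$. Until $\kappa$ is fixed, dependence on it is shown by a subscript.

Let $\rho(\tau)$ be the smaller of $1$ and the distance to the four singular points. Then $\rho\ge d/2\ge1/\Omega$. For pairs $z=(z^u,z^m)$, holomorphic on $D^u$ and $D^m$ respectively, put $\|z\|_j=\sum_k\sup\rho^j|z_k|$, with the supremum over both components. Then
\[
\|zz'\|_{j+l}\le\|z\|_j\|z'\|_l,\qquad \|z\|_0\le4\Omega^2\kappa^{-2}\|z\|_2,\qquad\|\sin y_0\|_2+\|\cos y_0\|_2\le C.
\]

On the oscillating modes we invert $\cL$ by
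\[
(\cG g)_k(\tau)=\int^\tau e^{ik\Omega(\tau'-\tau)}g_k(\tau')\,d\tau'\quad(k\ne0),\qquad(\cG g)_0=0 .
\]
For $k>0$ the path is the ray $\tau+(-1+i\beta)[0,\infty)$ in $D^u$, and the segment from the top vertex in $D^m$. For $k<0$ we use the mirror images. The exponential is at most $e^{-|k|\Omega\beta|\tau'-\tau|/2}$ in modulus, and $\rho(\tau)\le\rho(\tau')(1+\Omega|\tau'-\tau|)$. Hence $\cG$ has norm at most $C/(|k|\Omega)$ on the $k$th mode in $\|\cdot\|_2$.

On the mean we invert $\partial_\tau^2-\cos y_0$ by
\[
\cH g=\xi_2\int_{-\infty}^\tau\xi_1g\,d\tau'-\xi_1\int_0^\tau\xi_2g\,d\tau' .
\]
Here the two domains are regarded as joined at the single point $-a$. The point $-\infty$ belongs to $D^u$, the point $0$ belongs to $D^m$, and a path changes between $g^u$ and $g^m$ only at $-a$. The two components of $\cH g$ therefore have the same value and derivative at $-a$. The $m$-component has zero derivative at $0$.

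We claim that $\|\cH g\|_2\le C\|g\|_4$. Far to the left this follows from $\xi_1=O(e^{\lambda\Re\tau})$ and $\xi_2=O(e^{-\lambda\Re\tau})$. On bounded sets away from the singular points it is clear. Near $\tau_*$, restart the variation of constants at a fixed distance from $\tau_*$, use the basis $\xi_1,\xi_*$, and integrate radially towards $\tau_*$. This gives
\[
|\cH g|\le C\|g\|_4\Big(\rho^{-1}+\rho^2\int_\rho^\infty r^{-5}dr+\rho^{-1}\int_\rho^\infty r^{-2}dr\Big)\le C\|g\|_4\,\rho^{-2}.
\]
The other singular points are treated by reflection.

Eq.~\ref{eq:pde} follows from the fixed point equation
\begin{equation}\label{eq:fix}
z=\cG^2N(z)+\cH\langle N(z)-z\cos y_0\rangle .
\end{equation}
The argument of $\cH$ equals
\[
\mu\cos y_0\,\langle z\cos\psi\rangle+\big\langle(1+\mu\cos\psi)\big(\sin(y_0+z)-\sin y_0-z\cos y_0\big)\big\rangle .
\]
Suppose $\|z\|_2\le B\Omega^{-2}$ with $4B\le\kappa^2$, and change $z$ by $h$ within this set. In $\|\cdot\|_2$, the oscillating term of Eq.~\ref{eq:fix} changes by at most $C\kappa^{-2}\|h\|_2$. The mean term changes by at most $C_1\|h-h_0\|_2+CB\kappa^{-2}\|h\|_2$. The image of $z=0$ has norm at most $C|\mu|\Omega^{-2}$. Choose $B$ large and then $\kappa$ large. The map is then a contraction with factor $1/2$ of a ball in the norm $\|z-z_0\|_2+\|z_0\|_2/(4C_1)$. Its fixed point satisfies
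\begin{equation}\label{eq:z}
\sum_k(1+k^2)\sup\rho^2|z_k|\le C|\mu|\Omega^{-2}.
\end{equation}

Put $Y^{u,m}=y_0+z^{u,m}$. These functions are holomorphic in $\mu$, and continuous in $\Omega$ on each interval where $d$ is constant. By uniqueness they are real for real arguments and invariant under $(\mu,\psi)\mapsto(-\mu,\psi+\pi)$. The map in Eq.~\ref{eq:fix} preserves evenness of the $m$-component, so
\begin{equation}\label{eq:even}
Y^m(-\tau,-\psi)=Y^m(\tau,\psi).
\end{equation}
For real $\mu$ the solutions given by $Y^u$ stay near the saddle as $\tau\to-\infty$. Thus $(Y^u,\cL Y^u)$ parametrises the branch of the unstable manifold of $\Gamma$ which follows the loop.

\subsection*{Step 2. Their difference}

Define
\[
\Delta=Y^u-Y^m,\qquad\eta=\partial_\tau Y^m,\qquad W=\eta\,\cL\Delta-\Delta\,\cL\eta,\qquad P=\Delta/\eta .
\]
To first order, $W$ is a difference of energies and $P$ is a time shift. We work on the segment $\tau=-a+i\sigma$, $|\sigma|\le b-2d$, and put $r=b-|\sigma|$ and $E=e^{-\Omega r}$. For a positive weight $\omega$ on the segment let $|g|_\omega=\sum_k\sup|g_k|/\omega$. We write $g=O(\omega)$ if $|g|_\omega\le C$.

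Eq.~\ref{eq:z} and Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
\partial_\tau^jz=O(|\mu|\Omega^{-2}r^{-2-j}),\qquad\cL\partial_\tau^jz=O(|\mu|\Omega^{-1}r^{-2-j}),\qquad j=0,1,2 .
\end{equation}
The same bounds hold with $r=1$ on the real interval $[-a,1/2]$. By the conformality of $T$ and Eq.~\ref{eq:local}, $|\dot y_0|$ is comparable to $1/r$ on the segment. Hence $\eta$ is invertible there, and $\eta^{-2}=\dot y_0^{-2}+O(\Omega^{-2})=O(r^2)$.

Since $\cL^2\eta=(1+\mu\cos\psi)\eta\cos Y^m$, we have
\begin{equation}\label{eq:PW}
\cL P=\eta^{-2}W,\qquad
\cL W=\eta(1+\mu\cos\psi)(\sin Y^u-\sin Y^m-\Delta\cos Y^m)=O(r^{-3})\Delta^2 .
\end{equation}
Bounding one factor $\Delta$ by Eq.~\ref{eq:cauchy} gives $\cL W=O(\Omega^{-2}r^{-6})P$.

Let $X_W=|W|_E$ and $X_P=|P|_{r^3E}$. Both are finite. We integrate Eq.~\ref{eq:PW} mode by mode, from the upper end of the segment for $k>0$, from the lower end for $k<0$, and from $\sigma=0$ for $k=0$. The data at the ends contribute at most $C_\kappa|\mu|\Omega^2$ to $X_W$ and $X_P$, by Eq.~\ref{eq:cauchy}. At $\tau=-a$ we have $\langle\Delta\rangle=\langle\cL\Delta\rangle=0$ by the construction of $\cH$. At that point $\eta$ and $\cL\eta$ are independent of $\psi$ up to $O(\Omega^{-1})$, so
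\begin{equation}\label{eq:mean}
|W_0(-a)|+|P_0(-a)|\le C\Omega^{-1}(X_W+X_P)e^{-b\Omega}.
\end{equation}

The kernel of the $k$th mode has modulus $e^{-|k|\Omega|\sigma'-\sigma|}$. Along each path of integration,
\[
e^{-|k|\Omega|\sigma'-\sigma|}E(\sigma')\le E(\sigma),\qquad
\int e^{-|k|\Omega|\sigma'-\sigma|}r(\sigma')^2E(\sigma')\,|d\sigma'|\le Cr^3E .
\]
To check the second bound, note that for $k\ge1$ and $\sigma\ge0$ the integral is at most $r^3E/3$. For $k\ge1$ and $\sigma<0$ it is at most $E(Cr^2/\Omega+b^3e^{-2\Omega(b-r)})$, and $r^3e^{-2\Omega r}$ decreases for $r\ge2d$. For $k=0$ it is at most $Cr^2E/\Omega$, and negative $k$ are symmetric. Since also $\int\Omega^{-2}r^{-3}d\sigma\le C\kappa^{-2}$, we obtain
\begin{align*}
X_W&\le C_\kappa|\mu|\Omega^2+C\kappa^{-2}X_P+C\Omega^{-1}(X_W+X_P),\\
X_P&\le C_\kappa|\mu|\Omega^2+CX_W+C\Omega^{-1}(X_W+X_P).
\end{align*}
We now fix $\kappa$ large. For large $\Omega$ it follows that $X_W+X_P\le C|\mu|\Omega^2$, and therefore
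\begin{equation}\label{eq:sharp}
\Delta=O(|\mu|\Omega^2r^2E),\qquad\cL\Delta=O(|\mu|\Omega^2rE),\qquad\cL W=O(|\mu|^2\Omega^4rE^2).
\end{equation}

Put $\nu=|\mu|\Omega^2e^{-b\Omega}$ and $w=W_1(-a)$, so that $|w|\le C\nu$. Integrating the last bound of Eq.~\ref{eq:sharp} from $\sigma=0$ gives
\begin{equation}\label{eq:W1}
\left|e^{-\Omega\sigma}W_1(-a+i\sigma)-w\right|\le C\nu\,\Omega r\,e^{-\Omega r},\qquad\sigma\ge0 .
\end{equation}
Integrating it from the ends gives $\sum_{|k|\ge2}|W_k(-a)|\le C\Omega^4e^{-2b\Omega}$. These modes vanish to second order at $\mu=0$, because the part of $z$ linear in $\mu$ contains only $k=\pm1$. Schwarz's lemma improves the bound to $C\nu^2$.

Next integrate $\cL P=(\dot y_0^{-2}+O(\Omega^{-2}))W$ once more. For $k=1$, Eq.~\ref{eq:W1} gives $P_1(-a)=w\int_{\tau_*}^{-a}\dot y_0^{-2}d\tau+O(\nu/\Omega)$. For $|k|\ge2$ the kernel has a spare factor $e^{-\Omega|\sigma'|}$, so these modes sum to $O(\nu/\Omega)$. The means are $O(\nu/\Omega)$ by Eq.~\ref{eq:mean}. For real $\mu$ we conclude that
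\begin{equation}\label{eq:data}
W(-a,\psi)=\bar W+2\Re(we^{i\psi})+O(\nu^2),\qquad
P(-a,\psi)=2\Re\Big(we^{i\psi}\frac{\xi_*(-a)}{\xi_1(-a)}\Big)+O(\nu/\Omega),
\end{equation}
where $\bar W=O(\nu/\Omega)$ is a real constant.

\subsection*{Step 3. The function $f$}

Write $w=-2\pi i\mu\Omega^2e^{-b\Omega}f_\Omega(\mu)$. The functions $f_\Omega$ are even, holomorphic and uniformly bounded for $|\mu|<2M$. We show that they converge.

Consider $-iz^{u,m}(\tau_*+\zeta/\Omega,\psi)$. By Eq.~\ref{eq:z} and Montel's theorem, every sequence $\Omega\to\infty$ has a subsequence along which these functions converge locally uniformly, with their first $\psi$-derivatives. The limits $\Phi^u$ and $\Phi^m$ are defined on the half-planes $\Im\zeta<-\kappa-\beta\Re\zeta$ and $\Im\zeta<-\kappa+\beta\Re\zeta$ respectively. By Eq.~\ref{eq:local} they satisfy
\begin{equation}\label{eq:inner}
L^2\Phi=2\zeta^{-2}\left[(1+\mu\cos\psi)e^\Phi-1\right],\qquad
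\sum_k\sup|\zeta^2\Phi_k|\le C|\mu|,
\end{equation}
where $L=\partial_\zeta+\partial_\psi$ and $C$ is independent of $\kappa$.

This problem has only one solution on each half-plane. Indeed, no nonzero combination of $e^{-ik\zeta}$ and $\zeta e^{-ik\zeta}$ is $O(\zeta^{-2})$ on a tilted half-plane, and the same is true of $\zeta^{-1}$ and $\zeta^2$. A solution must therefore satisfy the analogue of Eq.~\ref{eq:fix} with all integrals taken from infinity. The paths are parallel to the boundary for $k>0$, vertical for $k<0$ and radial for $k=0$. The estimates of Step 1 make this equation a contraction for large $\kappa$. Hence the full families converge, and $\Omega^{-2}W$ converges to
\[
\cW=\Theta\,Le-e\,L\Theta,\qquad\Theta=\Phi^u-\Phi^m,\qquad e=-2/\zeta+\partial_\zeta\Phi^m .
\]
In Eq.~\ref{eq:W1} take $r=R/\Omega$, and let first $\Omega\to\infty$ and then $R\to\infty$. By Vitali's theorem $f_\Omega\to f$ uniformly for $|\mu|\le M$, where
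\begin{equation}\label{eq:f}
-2\pi i\mu f(\mu)=\lim_{R\to\infty}e^R\,\cW_1(-iR).
\end{equation}

To first order in $\mu$, $\cW_1$ is the difference of the solutions of $(\partial_\zeta+i)v=2\mu\zeta^{-3}$ which decay in the two half-planes. To this order $e^{i\zeta}\cW_1=2\mu\int e^{i\zeta}\zeta^{-3}d\zeta=-2\pi i\mu$, where the path passes below $0$ from left to right. Thus $f(0)=1$.

For real $\mu$ put $g^*(\zeta,\psi)=\overline{g(-\bar\zeta,-\psi)}$. Uniqueness gives $\Phi^m=(\Phi^u)^*$, and hence
\[
\cW+\cW^*=\partial_\zeta\Theta\,L\Theta-\Theta\,L\partial_\zeta\Theta .
\]
At $\zeta=-iR$ the right side is $O(e^{-R}/R)$, by Eqs.~\ref{eq:cauchy} and \ref{eq:sharp}. The first mode of the left side is $2\Re\cW_1(-iR)$. So $f$ is real for real $\mu$.

\subsection*{Step 4. Splitting without damping}

Let $0<\mu\le M$. Put $\epsilon=2|w|$ and $\chi=a\Omega-\arg f_\Omega(\mu)$, with $\chi$ arbitrary if $w=0$. Along the characteristics of $\cL$ over $[-a,1/2]$ we have
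\[
\ddot\Delta=(1+\mu\cos\psi)\,\Delta\cos y_0+O(\Omega^{-2}|\Delta|).
\]
By Eq.~\ref{eq:data}, the initial values agree with those of $2\Re(we^{i\psi}\xi_*)$ up to $O(\nu/\Omega)$. Gronwall's inequality gives $\Delta,\cL\Delta=O(\nu)$, and so $\cL W=O(\nu^2)$. In the variation of constants formula, one integration by parts shows that the term with $\mu\cos\psi$ contributes $O(\nu/\Omega)$. Therefore
\begin{equation}\label{eq:real}
W=\bar W+\epsilon\sin(\psi-\Omega\tau-\chi)+O(\nu^2),\qquad
\cL\Delta=\epsilon\Im\big(\dot\xi_*(\tau)e^{i(\psi-\Omega\tau-\chi)}\big)+O(\nu/\Omega).
\end{equation}

We measure the splitting on the section $\Sigma=\{\dot y=\cL Y^m(0,\psi)\}$, near $y=y_*$. By Eq.~\ref{eq:even} it is invariant under the time reversal $(y,\dot y,\psi)\mapsto(y,-\dot y,-\psi)$. The functions $Y^m(0,\psi)$ and
\[
c(\psi)=-\cL\eta(0,\psi)=|\ddot y_0(0)|+O(\Omega^{-1})
\]
are even. Let $y^u$ and $y^s$ be the first crossings of $\Sigma$, at phase $\psi$, by the unstable and stable manifolds. Using the same $\Sigma$ and $c$ also for small $\alpha>0$, put
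\[
F(\psi,\alpha)=c(\psi)\,(y^u-y^s).
\]

For $\alpha=0$ we have $y^u=Y^u(\tau_1,\psi)$, where $\tau_1$ solves
\[
\cL Y^m(\tau_1,\psi)-\cL Y^m(0,\psi)+\cL\Delta(\tau_1,\psi)=0 .
\]
Thus $\tau_1=O(\nu)$ and $\cL\Delta(\tau_1,\psi)=c\tau_1+O(\nu^2)$. We also have $y^u-Y^m(0,\psi)=\eta\tau_1+\Delta+O(\nu^2)$ at $(\tau_1,\psi)$. These two relations give
\begin{equation}\label{eq:cy}
c(\psi)\big(y^u-Y^m(0,\psi)\big)=W(\tau_1,\psi)+O(\nu^2).
\end{equation}
Since $\dot\xi_*(0)=J\ddot y_0(0)$, Eq.~\ref{eq:real} and Lemma~\ref{lem:K} give, with $\theta=\psi-\chi$,
\[
\tau_1=\epsilon\,(K\sin\theta-\Im J\cos\theta)+O(\nu/\Omega).
\]
This delay enters the phase of $W$ multiplied by $\Omega$. Expanding the sine,
\[
W(\tau_1,\psi)=\text{const}+\epsilon\sin\theta-\tfrac12\Omega\epsilon^2\,(K\sin2\theta-\Im J\cos2\theta)+O(\nu^2).
\]
Reversibility gives $y^s(\psi)=y^u(-\psi)$. Subtracting Eq.~\ref{eq:cy} at $\psi$ and $-\psi$, we find
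\begin{align}
F(\psi,0)&=2\epsilon\cos\chi\sin\psi-\Omega\epsilon^2(K\cos2\chi-\Im J\sin2\chi)\sin2\psi+O(\nu^2)\notag\\
&=2\epsilon\cos\chi\sin\psi+K\Omega\epsilon^2\sin2\psi+O\big(\nu^2+\Omega\nu^2|\cos\chi|\big).\label{eq:F}
\end{align}

\subsection*{Step 5. Damping}

For the autonomous system the energy balance gives $\partial_\alpha F=-S$ at $\alpha=0$. By the remark after Eq.~\ref{eq:p}, in general
\[
\partial_\alpha F=-S+O(\alpha+\Omega^{-1}).
\]
So $F$ strictly decreases in $\alpha$ on a fixed interval $[0,\alpha_0]$. The function $F(\cdot,0)$ is odd and exponentially small. Hence $\max_\psi F(\psi,\alpha)$ has a single zero $\alpha_c$ in this interval, and
\begin{equation}\label{eq:ac}
\alpha_c=\frac{1+O(\Omega^{-1})}{S}\max_\psi F(\psi,0).
\end{equation}

For $\alpha\le\alpha_c$, $F$ has a zero, which gives a homoclinic orbit. For $\alpha<\alpha_c$ it takes both signs, so the manifolds cross topologically. For a surface diffeomorphism, a topological crossing of the invariant manifolds of a hyperbolic periodic point implies that an iterate has a compact invariant set with the full two-shift as a factor \cite{BW}. This gives positive entropy.

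Now let $\alpha>\alpha_c$, so that $y^u<y^s$ for all $\psi$. Regard $y$ as a real variable. The two pieces of manifold between $\Gamma$ and $\Sigma$, together with the gap $y^u\le y\le y^s$ in $\Sigma$, bound a solid torus. On the gap,
\[
\frac{d}{d\tau}\big(\dot y-\cL Y^m(0,\psi)\big)=-c(\psi)+O\big(\alpha+|y-Y^m(0,\psi)|\big)<0 .
\]
Thus the unstable branch enters the interior of the torus, and the interior is forward invariant. One local stable branch of $\Gamma$ lies on the boundary. The other branch and the translates of $\Gamma$ lie outside. So this unstable branch contains no homoclinic orbit.

For $\alpha=\mu=0$ the other unstable branch enters the set $\{p<0,\ p^2/2+\cos y>2\}$. It still does so for small $\alpha$ and large $\Omega$. On the boundary of this set the derivative of $p^2/2+\cos y$ is $-t_0p+O(\alpha+\Omega^{-1})>0$, so the branch never returns. This proves (i).

If $f(\mu)$ is bounded away from zero, $\epsilon$ is comparable to $\nu$, and $\chi=a\Omega+o(1)$ modulo $\pi$. A shift of $\chi$ by $\pi$ does not change the maximum in Eq.~\ref{eq:main}. That maximum is at least the larger of $2\epsilon|\cos\chi|$ and $K\Omega\epsilon^2$. Because $K>0$, the remainder in Eq.~\ref{eq:F} is smaller than the maximum by a factor $O(\Omega^{-1})$. With Eq.~\ref{eq:ac} this proves (ii), Eq.~\ref{eq:off} and the lower bound in (iii).

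On each interval $n\pi\le a\Omega<(n+1)\pi$ the phase $\chi$ is continuous. For large $n$, $\cos\chi$ therefore vanishes at some $\Omega_n=(n+\frac12)\pi/a+o(1)$. This gives Eq.~\ref{eq:on}.

Finally, Eq.~\ref{eq:off} determines $f$ for small $\mu>0$. So $f$ does not depend on $\beta$, $\kappa$ or $M$, and it is entire. Any two torques admit common values of $\beta$ and $\kappa$, and Eqs.~\ref{eq:inner} and \ref{eq:f} do not contain $t_0$. Hence $f$ is the same for all torques. \qed

\subsection*{Comparison with the approximations}

Let $\gamma_c$ be the smallest amplitude at which $\Gamma$ has a homoclinic orbit. The small-torque estimate of \cite{BLT} is proportional to $\Omega^{-4}\sinh(\pi\Omega/2)$. By Eq.~\ref{eq:off}, for $\alpha\to0$ and away from the zeros of $\cos a\Omega$, the true high-frequency law is
\[
\gamma_c\sim\frac{S\alpha\,e^{b\Omega}}{8\pi\Omega^4|\cos a\Omega|}.
\]
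Lemma~\ref{lem:sing} gives $b>\pi/2$, so that estimate has the wrong exponent at every fixed nonzero torque. It also misses the oscillating factor. By Eq.~\ref{eq:small}, this factor is present in any fixed frequency band once the torque is small, provided the damping is taken to zero first.

The exact Melnikov threshold of Eq.~\ref{eq:mel} has the right exponent. It omits the factor $f(\mu)$, and it is infinite at the zeros of $A$, where the true threshold is finite. Indeed, at a fixed large zero of $A$ we have $F(\psi,0)=O(\mu^2)$, so Eq.~\ref{eq:F} forces $\cos\chi=O(\mu)$. As $\cos\chi$ is even and analytic in $\mu$ near $0$, it is $O(\mu^2)$. The second harmonic in Eq.~\ref{eq:main} then dominates, and
\begin{equation}
\gamma_c\sim\frac{e^{b\Omega}}{4\pi\Omega^{9/2}}\sqrt{\frac{S\alpha}{K}},
\end{equation}
where first $\alpha\to0$ and then $\Omega\to\infty$ along the zeros of $A$. At these frequencies the critical amplitude scales as the square root of the damping.

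Theorem~\ref{thm} concerns homoclinic orbits of $\Gamma$, and does not assert that the resulting chaotic set attracts. It gives no asymptotic formula at possible real zeros of $f$, and it does not cover accelerations $\mu$ which grow with $\Omega$.

\end{document}
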